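\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\mathbb D}
\def\M{\mathbf M}\def\Uc{\mathcal U}\def\Wc{\mathcal W}\def\Tc{\mathcal T}\def\Ec{\mathcal E}
\def\Pb{\overline{\mathbb P}}\def\Pcb{\overline{\mathcal P}}
\def\Fcb{\overline{\mathcal F}}\def\Omb{\overline\Omega}
\def\eps{\varepsilon}\def\vp{\varphi}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Skorokhod embedding under a radial marginal constraint\\ and the inverse problem for harmonic measure distributions}
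\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{harmonic measure distribution function} of a planar domain describes the distance from its starting point at which Brownian motion leaves the domain. The inverse problem of Walden and Ward asks which functions arise in this way, and whether the function determines the domain. We answer the first question for all planar domains, and the second for simply connected ones. We show that the existence of a domain is equivalent to a convex Skorokhod embedding problem in a slit plane, and hence, using the weak formulation and the convex duality approach of Guo, Tan \& Touzi \cite{GTT}, to a family of optimal stopping inequalities. For simply connected domains, both answers are read off from one explicit integral.
\end{abstract}

\section{Introduction}

Let $D$ be a planar domain containing the origin, and let $\tau_D$ be the exit time from $D$ of a planar Brownian motion $B$ started at the origin. The harmonic measure distribution function, or $h$-function, of $D$ is
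\[
h_D(r):=\P\big[\,|B_{\tau_D}|\le r\,\big],\qquad r\ge0 .
\]
The inverse problem is to decide which functions are of the form $h_D$, and whether $h_D$ determines $D$. The survey of Snipes \& Ward \cite{SW3} gives an account of the subject.

These questions go back to Walden \& Ward \cite{WW1}, who were prompted by a problem of Stephenson \cite[Problem 6.116]{BH} on a closely related function. For a simply connected domain whose boundary is at distance $r_0$ from the origin, they derived from Beurling's projection theorem the necessary condition
\begin{equation}\label{eq:Beurling}
h_D(r)\ \ge\ 1-\frac4\pi\arctan\sqrt{r_0/r},\qquad r\ge r_0 .
\end{equation}
The possible behaviour near $r_0$ was studied in \cite{WW2} and by Betsakos \& Solynin \cite{BS}. Snipes \& Ward \cite{SW1} realized all step functions with finitely many jumps by domains bounded by concentric arcs. Taking limits of such domains, Barton \& Ward \cite{BW} realized a class of functions which jump at $r_0$ and then rise steeply to $1$. They also proved uniqueness within a class of bounded symmetric domains. More recently, Markowsky \& McDonald \cite{MM} relaxed the problem from domains to more general stopping times. To our knowledge, no necessary and sufficient condition has been available, even for simply connected domains.

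The inverse problem is a Skorokhod embedding problem (SEP) with two special features. Only the law of the modulus is prescribed, and the stopping time must be an exit time, which is not a convex requirement. Guo, Tan \& Touzi \cite{GTT}, building on Beiglb\"ock, Cox \& Huesmann \cite{BCH}, treat the optimal SEP by passing to randomized stopping times and dualizing the marginal constraints. What remains is a family of optimal stopping problems. Because they work with stable convergence, no regularity in the Brownian path is needed.

Our objective is to solve the inverse problem. We show that the exit time requirement may be replaced by a convex one: stop no later than the hitting time of the slit $\{-r: r\in\operatorname{supp}dh\}$. Duality, as in \cite{GTT}, then gives a necessary and sufficient condition. To return from randomized stopping times to domains, we solve an optimal embedding problem whose optimizer is circularly symmetric. For simply connected domains the result is explicit. Let $h$ be a distribution function which vanishes near $0$ and has a finite logarithmic moment, as every $h$-function does, and set
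\begin{equation}\label{eq:I}
I_h(p):=\int_0^\infty\log\left|\frac{\sin\frac\pi2\big(p+h(s)\big)}{\sin\frac\pi2\big(p-h(s)\big)}\right|\frac{ds}{s}\ \in[0,\infty],\qquad 0<p<1 .
\end{equation}
Then $h$ comes from a simply connected domain if and only if $I_h(p)\le\pi^2p$ for all $p$. Apart from the case of a centered disc, that domain is unique up to rotation if and only if $(\pi^2p-I_h(p))/(p(1-p))$ has infimum zero. Stephenson's own variant, which concerns the running maximum of $|B|$, is not treated here.

Section \ref{sec:sep} introduces the radial embedding problem and states two duality results. Section \ref{sec:appl} uses them to solve the inverse problem. The dualities are proved in Section \ref{sec:proofs}, and the classical facts we rely on are listed in the Appendix.

\medskip
\noindent{\bf Notations.} (i) $\Omega$ is the space of continuous paths $\R_+\to\C$ starting at $0$, with canonical process $B$ and Wiener measure $\P_0$. On the Polish space $\Omb:=\Omega\times\R_+$ the coordinates are $(B,T)$, and $\Fcb_t:=\sigma(B_s,\{T\le s\}:s\le t)$.

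\noindent(ii) A \emph{domain} is a connected open set $D\subset\C$ which contains $0$ and has non-polar complement. Then $\tau_D<\infty$ a.s., and $\mu_D$ denotes the law of $|B_{\tau_D}|$. We say that $D$ \emph{realizes} $\mu_D$. A domain is \emph{circularly symmetric} if $re^{i\theta}\in D$ and $|t|\le|\theta|\le\pi$ imply $re^{it}\in D$.

\noindent(iii) Functions on $\C\setminus\{0\}$ are identified with functions of $(x,\theta)$ that are $2\pi$-periodic in $\theta$, through $z=e^{x+i\theta}$. We write $\Sigma:=\R\times(0,\pi)$. The unit disc is $\D$, and $\D^+$ is its upper half.

\noindent(iv) ``Quasi-every'' (q.e.) means outside a polar set.

\section{A radial Skorokhod embedding problem and its duals}\label{sec:sep}

\subsection{Weak embeddings and their potentials}

Let $\Pcb$ be the set of probability measures on $\Omb$ under which $B$ is a planar $(\Fcb_t)$-Brownian motion. For a closed set $F\subset\R_+$ with $0\notin F$, let $H_F$ be the hitting time of the slit $-F$. For a probability measure $\mu$ on $\R_+$, define
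\[
\Pcb_F:=\{\Pb\in\Pcb:\ T\le H_F\ \ \Pb\text{-a.s.}\},\qquad
\Pcb_F(\mu):=\{\Pb\in\Pcb_F:\ |B_T|\sim\mu\}.
\]
Let $\Tc_F$ be the set of finite stopping times $\tau\le H_F$ of the augmented Brownian filtration.

Denote by $\M$ the set of probability measures $\mu$ on $\R_+$ with $0\notin\operatorname{supp}\mu$ and $\int\log r\,\mu(dr)<\infty$. For $\mu\in\M$ we write throughout
\[
E:=\operatorname{supp}\mu,\qquad \hat\mu:=\text{the image of $\mu$ under $\log$},\qquad m(x):=\int(y-x)^+\hat\mu(dy).
\]
The function $m$ is nonnegative, convex, nonincreasing and $1$-Lipschitz, with $m''=\hat\mu$. For $c\ge0$, the set of \emph{potentials} is
\[
\Uc_c(\mu):=\Big\{u\ge0\text{ subharmonic on }\C\setminus\{0\}:\ \frac1{2\pi}\int_{-\pi}^{\pi}u(x,\theta)\,d\theta=m(x)+c\ \text{ for all }x\Big\}.
\]
Potentials are the analytic form of embeddings.

\begin{Lemma}\label{lem:pot}
Let $D$ be a domain, and let $\Pb\in\Pcb$ satisfy $T\le\tau_D$ a.s. Assume that $0$ is not in the support of the law $\mu$ of $|B_T|$. Then $\mu\in\M$, and the measure $A\mapsto\pi\E^{\Pb}\int_0^T1_A(B_t)dt$ has a density $u\in\Uc_c(\mu)$ for some $c\ge0$. The function $u$ is harmonic on $\{z\ne0:|z|\notin E\}$. It vanishes on $\C\setminus D$, except possibly at the irregular boundary points of $D$.
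\end{Lemma}

For $T=\tau_D$ we write $u=g_D$. This function extends the Green function of $D$ with pole at $0$. We call $D$ \emph{minimal} if $c=0$, as is the case for bounded domains.

\paragraph{Optimal SEP} For a potential $u$ and $(x,\theta)\in\overline\Sigma$, set
\[
Ju(x,\theta):=\frac1{2\pi}\int_{-\theta}^{\theta}u(x,t)\,dt,\qquad
u^\star(x,\theta):=\sup_{A\subset[-\pi,\pi],\ |A|=2\theta}\ \frac1{2\pi}\int_Au(x,t)\,dt .
\]
The second expression is Baernstein's star function \cite{Ba}. We maximize the expected occupation of an arc:
\[
P(x,\theta):=\sup_{u\in\Uc_0(\mu)}Ju(x,\theta).
\]
For the dual problem, let $Z=(X,\Theta)$ be a Brownian motion in $\R^2$ started at $(x,\theta)$, and let $\zeta$ be its exit time from $\Sigma$. With $\sigma$ ranging over stopping times, define
\begin{equation}\label{eq:U}
U(x,\theta):=\inf_{\sigma\le\zeta}\E\big[m(X_\sigma)1_{\{\Theta_\sigma>0\}}\big].
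\end{equation}

\subsection{The duality results}

\begin{Theorem}\label{th:dual1}
Let $F\subset\R_+$ be closed with $0\notin F$, and let $\mu$ be a probability measure on $\R_+$. Then $\Pcb_F(\mu)\neq\emptyset$ if and only if
\[
\int\lambda\,d\mu\ \le\ \sup_{\tau\in\Tc_F}\E^{\P_0}\big[\lambda(|B_\tau|)\big]\qquad\text{for all }\lambda\in C_b(\R_+).
\]
\end{Theorem}

\begin{Theorem}\label{th:dual2}
Let $\mu\in\M$.

\noindent{\rm(i)} The function $U$ is continuous on $\overline\Sigma$. It is differentiable and nondecreasing in $\theta$, from $U(x,0)=0$ to $U(x,\pi)=m(x)$. The function
\[
u_\mu(x,\theta):=\pi\,(\partial_\theta U)(x,|\theta|),\qquad|\theta|\le\pi,
\]
belongs to $\Uc_0(\mu)$ and is nonincreasing in $|\theta|$. Moreover $Ju_\mu=P=U$ on $\overline\Sigma$.

\noindent{\rm(ii)} Every $u\in\Uc_c(\mu)$ satisfies $u^\star\le U+c$, and $u_\mu(-|z|)\le u(z)$ for all $z\ne0$.

\noindent{\rm(iii)} The function $u_\mu$ is harmonic near each point $e^{x+i\theta}$, $|\theta|\le\pi$, such that $e^x\notin E$ or $U(x,|\theta|)<m(x)$.

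\noindent{\rm(iv)} If $u\in\Uc_0(\mu)$ is even in $\theta$ and $Ju$ is harmonic on $\Sigma\cap\{Ju<m\}$, then $u=u_\mu$.
\end{Theorem}

\subsection{Discussion}

\begin{Remark}
Theorem \ref{th:dual1} is proved by the scheme of \cite[Sections 4.1 and 4.2]{GTT}. The compactness behind it goes back to Baxter \& Chacon \cite{BC} and Jacod \& M\'emin \cite{JM}. It matters here that the scheme needs no regularity in the path. If $F$ is a non-polar Cantor set, then $H_F$ is finite a.s.\ but infinite on a dense set of paths, so the constraint $\{T\le H_F\}$ is far from closed.
\end{Remark}

\begin{Remark}
Problem \eqref{eq:U} is modelled on the optimal stopping description of Root's embedding, due to Dupire, Cox \& Wang \cite{CW}, and Cox, Ob{\l}\'oj \& Touzi \cite{COT}. The angle takes the place of time. The inequality $P\le U$ rests on Baernstein's theorem that $u^\star$ is subharmonic.
\end{Remark}

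\section{Application to harmonic measure distributions}\label{sec:appl}

By Lemma \ref{lem:pot}, only measures in $\M$ can be realized. We fix $\mu\in\M$, with support $E$ and distribution function $h$.

\subsection{Arbitrary domains}

Let $R:=\sup E\le\infty$ and $E':=E\cup[R,\infty)$. Define
\[
K_\mu:=\big\{e^{x+i\theta}:\ e^x\in E',\ |\theta|\le\pi,\ U(x,|\theta|)=m(x)\big\},\qquad D_\mu:=\C\setminus K_\mu .
\]

\begin{Theorem}\label{th:main}
The following are equivalent.

\noindent{\rm(i)} $\mu$ is realized by a domain.

\noindent{\rm(ii)} $\mu$ is realized by a circularly symmetric domain.

\noindent{\rm(iii)} $\Pcb_E(\mu)\ne\emptyset$.

\noindent{\rm(iv)} $\int\lambda\,d\mu\le\sup_{\tau\in\Tc_E}\E^{\P_0}[\lambda(|B_\tau|)]$ for all $\lambda\in C_b(\R_+)$.

\noindent{\rm(v)} $\partial_\theta U(\log r,\pi)=0$ for q.e.\ $r\in E$.

\noindent In that case $D_\mu$ is a circularly symmetric domain which realizes $\mu$, and $g_{D_\mu}=u_\mu$.
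\end{Theorem}

\begin{proof}
Clearly (ii) implies (i), and (iii)$\Leftrightarrow$(iv) is Theorem \ref{th:dual1}. Condition (v) says that $u_\mu(-r)=0$ for q.e.\ $r\in E$. We also note that if $D$ realizes $\mu$, then the closed set $\{|z|:z\notin D\}$ carries $\mu$. Hence every circle $\{|z|=r\}$ with $r\in E$ meets $\C\setminus D$.

(ii)$\Rightarrow$(iii). By the last observation and circular symmetry, $D$ omits $-E$. So $\tau_D\le H_E$, and the law of $(B,\tau_D)$ lies in $\Pcb_E(\mu)$.

(i)$\Rightarrow$(v). By (P2) and (P3), the moduli of the irregular boundary points of $D$ form a polar set. For every other $r\in E$, Lemma \ref{lem:pot} gives a point $z$ with $|z|=r$ and $g_D(z)=0$. Then $u_\mu(-r)=0$ by Theorem \ref{th:dual2}(ii).

(iii)$\Rightarrow$(v). There is nothing to prove if $E$ is polar. Otherwise $\C\setminus(-E)$ is a domain, and Lemma \ref{lem:pot} gives a potential which vanishes q.e.\ on $-E$. We conclude again by Theorem \ref{th:dual2}(ii).

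(v)$\Rightarrow$(ii). The set $K_\mu$ is closed. Its complement is circularly symmetric because $U$ is monotone in $\theta$. Since $m(x)>0$ exactly when $e^x<R$, we have $[0,R)\subset D_\mu\subset\{|z|<R\}$, and so $D_\mu$ is connected.

By Theorem \ref{th:dual2}(iii), $u_\mu$ is harmonic on $D_\mu\setminus\{0\}$. It is nonnegative, and its mean on small circles is a constant minus $\log r$. By B\^ocher's theorem, $u_\mu+\log|z|$ is harmonic near $0$. Thus $u_\mu$ is a nonconstant nonnegative superharmonic function on $D_\mu$, and $K_\mu$ is non-polar by (P2). The sub-mean inequality on unit discs of the $(x,\theta)$-plane gives $u_\mu(x,\theta)\le4m(x-1)$. So $u_\mu$ is bounded outside each neighbourhood of $0$.

For $r=e^x\in E'$, the set $K_\mu\cap\{|z|=r\}$ is either a nondegenerate closed arc, possibly the whole circle, or the single point $-r$. In the first case $U(x,\cdot)$ is constant on the corresponding interval, so $u_\mu=0$ on the arc. In the second case $r\in E$. By (v), therefore, $u_\mu=0$ q.e.\ on $K_\mu$. Being nonnegative and upper semicontinuous, $u_\mu$ tends to $0$ at each of its zeros.

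By (P3), $u_\mu$ is the Green function of $D_\mu$ on $D_\mu$. The subharmonic functions $u_\mu$ and $g_{D_\mu}$ then agree a.e., hence everywhere. Differentiating their circular means twice gives $\mu_{D_\mu}=\mu$.
\end{proof}

The domain $D_\mu$ is canonical in two ways.

\begin{Proposition}
Let $D$ realize $\mu$.

\noindent{\rm(i)} On every circle $\{|z|=r\}$, the length of $D_\mu$ is at most that of $D$.

\noindent{\rm(ii)} If $D$ is minimal and circularly symmetric, it differs from $D_\mu$ by a polar set.
\end{Proposition}

\begin{proof}
(i) Let $D\cap\{|z|=e^x\}$ have angular measure $2\alpha$, and let $g_D\in\Uc_c(\mu)$. Since $g_D$ vanishes a.e.\ on the rest of the circle, $g_D^\star(x,\alpha)=m(x)+c$. Theorem \ref{th:dual2}(ii) gives $U(x,\alpha)=m(x)$. So $u_\mu(x,\theta)=0$ for $|\theta|>\alpha$, whereas $u_\mu>0$ on $D_\mu$.

(ii) The function $g_D$ is even in $\theta$. If $Jg_D(x,\theta)<m(x)$, then $D$ contains a point $e^{x+it}$ with $\theta<|t|\le\pi$. So $g_D$ is harmonic near the arc $\{x\}\times[-\theta,\theta]$, and $\Delta Jg_D=J\Delta g_D=0$ near $(x,\theta)$. Theorem \ref{th:dual2}(iv) gives $g_D=u_\mu$. Both domains thus differ from $\{u_\mu>0\}$ by polar sets.
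\end{proof}

\begin{Corollary}\label{cor}
{\rm(i)} If $E$ is polar, for instance countable, then $\mu$ is realized by a domain.

\noindent{\rm(ii)} $\mu$ is realized by a domain whose complement in the Riemann sphere has at most $N$ components if and only if it is realized by some domain and $E$ has at most $N$ components. In that case $D_\mu$ is such a domain.

\noindent{\rm(iii)} The $h$-functions of simply connected domains with a given value of $r_0=\inf\{h>0\}$ form a convex set.
\end{Corollary}

\begin{proof}
(i) Condition (v) of Theorem \ref{th:main} is void.

(ii) The set $K_\mu$ is a union of arcs, one through each point of $-E'$. So $K_\mu\cup\{\infty\}$ has at most $N$ components if $E$ has. Conversely, let $D$ realize $\mu$, and let $(r_1,r_2)$ be a gap of $E$ with $r_1,r_2\in E$. On $\{r_1<|z|<r_2\}$ the function $g_D$ is harmonic and nonnegative with positive mean, hence positive. So $D$ omits only irregular points of this annulus, and contains one of its circles. If $E$ has more than $N$ components, we obtain $N$ such circles. They cut the sphere into $N+1$ parts, each of which meets $\C\setminus D$.

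(iii) By (ii), two such laws $\mu_0,\mu_1$ are supported by intervals starting at $r_0$. The domains $D_{\mu_i}$ omit $(-\infty,-r_0]$, so $\Pcb_{[r_0,\infty)}(\mu_i)\neq\emptyset$. A mixture of $\mu_0$ and $\mu_1$ therefore satisfies condition (iii) of Theorem \ref{th:main}, and its support is an interval.
\end{proof}

\subsection{Simply connected domains}

Let $a:=\log\min E$, $b:=\log R$ and $\vp(x):=\pi(1-h(e^x))$. Let $n$ be the image of Lebesgue measure on $(a,b)$ under $\vp$, which is a measure on $(0,\pi)$. The function
\[
q(t):=a+\int 1_{\{|t|<\phi\}}\,n(d\phi),\qquad |t|\le\pi,
\]
is integrable, even and nonincreasing on $[0,\pi]$, and has law $\hat\mu$ under $dt/2\pi$. Set
\[
S[q](z):=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{it}+z}{e^{it}-z}\,q(t)\,dt,\qquad f_\mu(z):=z\exp S[q](z),\qquad z\in\D .
\]
This is a polar version of the map in the conformal Skorokhod embedding of Gross \cite{Gr}. Unlike that map, it need not be univalent.

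\begin{Theorem}\label{th:sc}
The following are equivalent:

\noindent{\rm(a)} $\mu$ is realized by a simply connected domain;

\noindent{\rm(b)} $I_h(p)\le\pi^2p$ for all $p\in(0,1)$;

\noindent{\rm(c)} $f_\mu$ is univalent.

\noindent In that case $D_\mu=f_\mu(\D)$.
\end{Theorem}

By (C1), the only simply connected domain which realizes a Dirac mass is a centered disc. The other cases are settled as follows.

\begin{Theorem}\label{th:uniq}
Assume that these conditions hold and that $\mu$ is not a Dirac mass. The rotations of $D_\mu$ about $0$ are the only simply connected domains which realize $\mu$ if and only if
\[
\inf_{0<p<1}\ \frac{\pi^2p-I_h(p)}{p(1-p)}=0 .
\]
\end{Theorem}

We first record some formulas. Summing the Fourier series gives
\[
S[1_{(-\phi,\phi)}](z)=\frac\phi\pi+\frac i\pi\log\frac{1-ze^{i\phi}}{1-ze^{-i\phi}} .
\]
Call its imaginary part $k_\phi$. For $z=\rho e^{i\theta}\in\D^+$,
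\begin{equation}\label{eq:k}
k_\phi(z)=\frac1{2\pi}\log\left(1+\frac{\sin\theta\,\sin\phi}{\frac{(1-\rho)^2}{4\rho}+\sin^2\frac{\theta-\phi}2}\right).
\end{equation}
This is positive and strictly increasing in $\rho$. By monotone convergence, for \emph{every} $\theta\in(0,\pi)$,
\begin{equation}\label{eq:conj}
\Im S[q](\rho e^{i\theta})\ \uparrow\ \tilde q(\theta):=\int k_\phi(e^{i\theta})\,n(d\phi)=\frac1\pi\,I_h\Big(1-\frac\theta\pi\Big)\qquad\text{as }\rho\uparrow1 .
\end{equation}
Put $\ell(\theta):=\pi-\theta-\tilde q(\theta)$. Then (b) means $\ell\ge0$, and the condition of Theorem \ref{th:uniq} means $\inf_\theta\ell(\theta)/\sin\theta=0$. Finally, if $\mu$ is not a Dirac mass,
\begin{equation}\label{eq:der}
\Im\big(zS[q]'(z)\big)=\frac2\pi\int\Im\frac{\sin\phi}{z+z^{-1}-2\cos\phi}\ n(d\phi)>0\qquad\text{on }\D^+ .
\end{equation}

\begin{Example}
(i) Let $h(r)=\frac2\pi\arccos r^{-1/\alpha}$ for $r\ge1$, with $\alpha>0$. Then $f_\mu(z)=z(2/(1-z))^\alpha$ and $I_h(p)=\alpha\pi^2p/2$. So $h$ is an $h$-function if and only if $\alpha\le2$. Among simply connected domains, the slit plane ($\alpha=2$) is determined by its $h$-function up to rotation, and the half-plane ($\alpha=1$) is not.

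\noindent(ii) Let $\hat\mu$ be the arcsine law on $[0,L]$. Then $f_\mu(z)=ze^{L(1+z)/2}$ and $I_h(p)=\frac{\pi L}2\sin\pi p$. Existence holds if and only if $L\le2$, and uniqueness if and only if $L=2$.

\noindent(iii) Divide (b) by $p$ and let $p\to0$. Fatou's lemma gives the necessary condition
\[
\int_{r_0}^\infty\cot\Big(\frac\pi2h(s)\Big)\frac{ds}s\le\pi ,
\]
with equality for the slit plane. The integral diverges for the right side of \eqref{eq:Beurling}, which vanishes linearly at $r_0$. By Corollary \ref{cor}(ii), that function is not the $h$-function of any domain. So \eqref{eq:Beurling} is not sufficient.
\end{Example}

\begin{Remark}
The implication (a)$\Rightarrow$(c) is a rearrangement theorem. Let $f$ be univalent on $\D$ with $f(0)=0$, and form the outer function whose boundary modulus is the symmetric decreasing rearrangement of $|f|$. Then $z$ times this outer function is univalent.
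\end{Remark}

\paragraph{Proof of Theorem \ref{th:sc}.}
All three statements hold for a Dirac mass, so we exclude that case.

(c)$\Rightarrow$(a) follows from (C1), because $|f_\mu(e^{it})|=e^{q(t)}$ a.e.

(b)$\Rightarrow$(c). Consider $G(s):=s+S[q](e^s)$ on the convex half-strip $\{\Re s<0,\ 0<\Im s<\pi\}$. By \eqref{eq:der}, $\Im G'>0$, and integration along segments shows that $G$ is injective. By \eqref{eq:conj} and (b), $0<\Im G<\pi$. Hence $f_\mu$ maps $\D^+$ injectively into the upper half-plane. By symmetry it maps the lower half-disc injectively into the lower half-plane. This rules out critical points on $(-1,1)$, where $f_\mu$ is therefore real and strictly monotone. So $f_\mu$ is univalent.

(a)$\Rightarrow$(b). By Corollary \ref{cor}(ii), $D_\mu$ is simply connected. Let $f:\D\to D_\mu$ be the Riemann map with $f(0)=0$ and $f'(0)>0$. It commutes with conjugation and maps $\D^+$ into the upper half-plane. From $u_\mu(f(z))=-\log|z|$ we get
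\[
\Im\frac{f(z)}{zf'(z)}=(\partial_\theta u_\mu)(f(z))\le0,\qquad z\in\D^+ .
\]
Hence $\partial_t\log|f(\rho e^{it})|=-\Im(zf'/f)\le0$ for $0<t<\pi$. (For circularly symmetric domains this monotonicity is due to Jenkins \cite{Je}.) The boundary function $\log|f(e^{it})|$ is thus even, is nonincreasing on $(0,\pi)$, and has law $\hat\mu$. It equals $q$ a.e., and (C1) gives $f=f_\mu$. Therefore $\theta+\Im S[q](\rho e^{i\theta})=\arg f(\rho e^{i\theta})<\pi$ on $\D^+$, and \eqref{eq:conj} yields (b). \qed

\paragraph{Proof of Theorem \ref{th:uniq}.}
By Corollary \ref{cor}(ii), $E$ is a nondegenerate interval. So $\vp$ is strictly decreasing on $(a,b)$, and $n$ has no atoms.

\medskip
\noindent{\bf 1.} Suppose that $\ell(\theta)\ge s_0\sin\theta$ on $(0,\pi)$ for some $s_0>0$. We construct another domain by moving the centers of the level arcs of $q$.

Fix $\phi_0\in(0,\pi)$ with $n((\phi_0,\pi))>0$. For $0<\eps\le1/4$, set $\beta(\phi):=\eps(\phi-\phi_0)^+$ and $\kappa(t):=t+\beta(|t|)$ for $|t|\le\pi$. Then $\kappa$ is a bi-Lipschitz homeomorphism of the circle. It maps $(-\phi,\phi)$ to the arc of the same length centered at $\beta(\phi)$. So $q\circ\kappa^{-1}$ has law $\hat\mu$ and is not a rotation of $q$. It is enough to show that $f:=z\exp S[q\circ\kappa^{-1}]$ is univalent for small $\eps$. Indeed, $f(\D)$ then realizes $\mu$, and it is not a rotation of $D_\mu$ by uniqueness of the Riemann map.

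For $0<\rho<1$, let $q_\rho(t):=\Re S[q](\rho e^{it})$. This function is smooth and even, and it is strictly decreasing on $[0,\pi]$ by \eqref{eq:der}. Its conjugate function satisfies $\tilde q_\rho\le\tilde q$ on $(0,\pi)$ by \eqref{eq:conj}. Put $n_\rho(d\phi):=-q_\rho'(\phi)d\phi$. Since $q_\rho\circ\kappa^{-1}$ is Lipschitz, $f_\rho:=z\exp S[q_\rho\circ\kappa^{-1}]$ is continuous on $\overline\D$, with
\[
\arg f_\rho(e^{it})=t+\int k_\phi\big(e^{i(t-\beta(\phi))}\big)\,n_\rho(d\phi).
\]
The only pairs of distinct boundary points at which $|f_\rho|$ takes the same value are $e^{i\kappa(\pm\theta)}$, $0<\theta<\pi$. The difference of the arguments at these two points is
\[
\Gamma(\theta)=2\theta+\frac1\pi\int\log\left(1+\frac{\sin\theta\,\sin\phi}{\sin^2\frac{\theta-\phi}2-\sin^2\frac{\beta(\theta)-\beta(\phi)}2}\right)n_\rho(d\phi)\ >\ 0 .
\]
For $\eps=0$ this equals $2\theta+2\tilde q_\rho(\theta)$, which is at most $2\pi-2s_0\sin\theta$.

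The denominator is at least $(1-\pi^2\eps^2/4)\sin^2\frac{\theta-\phi}2$. So the integrand is at most $1+5\eps^2$ times its value for $\eps=0$, and it equals that value when $\theta,\phi\le\phi_0$. We bound the resulting increase of $\Gamma(\theta)$, with constants $C$ independent of $\rho$, $\eps$ and $\theta$.
\begin{itemize}
\item For $\theta\ge\phi_0/2$, it is at most $10\eps^2\tilde q_\rho(\theta)\le10\eps^2(\pi-\theta)\le C\eps^2\sin\theta$.
\item For $\theta<\phi_0/2$, it is at most $C\eps^2\sin\theta\cdot n_\rho((\phi_0,\pi))$, where $n_\rho((\phi_0,\pi))\le q_\rho(\phi_0)-a\le\phi_0^{-1}\int_0^\pi(q-a)\,dt$.
\end{itemize}
Thus for some $\eps>0$ we have $0<\Gamma<2\pi$ for all $\rho$ and $\theta$. Each $f_\rho$ is then injective on the circle, hence univalent by (C2). As $\rho\uparrow1$, $q_\rho\circ\kappa^{-1}\to q\circ\kappa^{-1}$ in $L^1$, so $f_\rho\to f$ locally uniformly. By Hurwitz's theorem $f$ is univalent.

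\medskip
\noindent{\bf 2.} Conversely, let a simply connected domain which is not a rotation of $D_\mu$ realize $\mu$. Let $f$ be a Riemann map onto it with $f(0)=0$. Put $v(t):=\log|f(e^{it})|$ and $A_x:=\{v>x\}$, so that $|A_x|=2\vp(x)$. By (C1), $v$ is not a rotation of $q$. We use a localized form of Carleson's formula for the Dirichlet integral \cite{Ca}, with the form $\Ec$ of (C3).

Let $\chi\ge0$ be smooth with compact support, $\Phi(x):=\int_{-\infty}^x\chi$, and $v_\rho(t):=\log|f(\rho e^{it})|$. Apply Stokes' theorem to the form $\Phi(x)\,d\theta$ on $f(\rho\D)$, and use (C3):
\[
2\pi\int\chi\ \ge\ \iint_{f(\rho\D)}\chi(x)\,dx\,d\theta\ =\ \int_{-\pi}^\pi\Phi(v_\rho)\,dt+\Ec\big(v_\rho,\Phi(v_\rho)\big).
\]
The integrand defining the last term is nonnegative, so Fatou's lemma gives the same bound with $v$ in place of $v_\rho$. Decompose $v$ and $\Phi(v)$ into layers. Since $\chi$ is arbitrary,
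\[
2\pi\ \ge\ 2\vp(x)+\int_a^b\Ec(1_{A_x},1_{A_y})\,dy\qquad\text{for a.e. }x\in(a,b).
\]
For $A\subset A'$ we have $\Ec(1_A,1_{A'})=\frac1\pi\int_A\int_{(A')^c}|e^{is}-e^{it}|^{-2}\,dt\,ds$. For concentric arcs of lengths $2\theta$ and $2\phi$ this equals $2k_\phi(e^{i\theta})$. Hence, for a.e.\ $x\in(a,b)$,
\begin{equation}\label{eq:deficit}
2\ell(\vp(x))\ \ge\ d(x):=\int_a^b\Big[\Ec(1_{A_x},1_{A_y})-2k_{\vp(y)}\big(e^{i\vp(x)}\big)\Big]dy ,
\end{equation}
and the bracket is nonnegative by (S2).

\medskip
\noindent{\bf 3.} We claim that $\inf_{a<x<b}d(x)/\sin\vp(x)>0$. Otherwise the ratio tends to $0$ along a monotone sequence $(x_j)$. Let $\phi_*:=\lim\vp(x_j)$.

If $0<\phi_*<\pi$, the sets $A_{x_j}$ converge monotonically to a set $A_*$ of measure $2\phi_*$. By Fatou's lemma, $A_*$ and $A_y$ give equality in (S2) for a.e.\ $y$. So almost all the $A_y$ are arcs with the same center as $A_*$.

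If $\phi_*=0$, we may assume that the uniform laws on $A_{x_j}$ converge weakly to some $\eta$. The function $V_y(s):=\int_{A_y^c}|e^{is}-e^{it}|^{-2}dt$ is lower semicontinuous. It satisfies $V_y(s)\ge\cot\frac{\vp(y)}2$, with equality only if $A_y$ is a.e.\ the arc centered at $s$. Divide $d(x_j)$ by $2\vp(x_j)$ and apply Fatou's lemma:
\[
\int_a^b\!\!\int\Big[V_y(s)-\cot\frac{\vp(y)}2\Big]\eta(ds)\,dy\le0 .
\]
So $\eta$ is a Dirac mass, and almost all the $A_y$ are arcs centered at its atom. The case $\phi_*=\pi$ is the same after passing to complements. In each case $v$ is a rotation of $q$, a contradiction.

\medskip
\noindent{\bf 4.} By \eqref{eq:deficit} and Step 3, there is $s_0>0$ such that $\ell\ge s_0\sin$ holds $n$-a.e. Since $\ell$ is upper semicontinuous on $(0,\pi)$, the bound holds on $(0,\pi)\cap\operatorname{supp}n$. It also holds at $0$ and $\pi$, where the integral in \eqref{eq:conj} gives $\tilde q=0$.

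For $\theta\ne\phi$,
\[
\partial_\theta^2k_\phi(e^{i\theta})=\frac1{4\pi}\Big(\sin^{-2}\frac{\theta-\phi}2-\sin^{-2}\frac{\theta+\phi}2\Big)\ge0 .
\]
So $\ell$ is concave on the closure of each component of $(0,\pi)\setminus\operatorname{supp}n$. Fix $\theta_0\in(0,\pi)\cap\operatorname{supp}n$. The function $\min\{\theta/\theta_0,(\pi-\theta)/(\pi-\theta_0)\}$ is comparable to $\sin\theta$ and is affine on each of these components. Hence $\ell$ dominates a positive multiple of it on all of $(0,\pi)$, and $\inf_\theta\ell(\theta)/\sin\theta>0$. \qed

\section{Proof of Theorems \ref{th:dual1} and \ref{th:dual2}}\label{sec:proofs}

We begin with two lemmas on potentials. The first duality then follows from compactness and separation. For the second, we study the value function \eqref{eq:U} and recover the optimal potential by differentiating it in the angle.

\subsection{Technical lemmas}

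\paragraph{Proof of Lemma \ref{lem:pot}.}
The occupation measure in the statement is dominated by the one for $\tau_D$. By (P3), it has a locally integrable density $u$, bounded a.e.\ by the Green function of $D$ extended by $0$. Let $\nu$ be the law of $B_T$. It\^o's formula for smooth compactly supported test functions gives $\Delta u=2\pi(\nu-\delta_0)$. By (P1), we may choose $u$ so that $w:=u+\log|z|$ is subharmonic on $\C$ and harmonic off $\operatorname{supp}\nu$. At each $z\neq0$, $u(z)$ is the limit of its averages on small discs. So $u\ge0$, and $u$ vanishes at exterior points and at regular boundary points of $D$.

Jensen's formula for $w$ reads
\[
\frac1{2\pi}\int_{-\pi}^\pi u(x,\theta)\,d\theta=w(0)-x+\int(x-y)^+\hat\mu(dy)=w(0)-\int(x\wedge y)\,\hat\mu(dy).
\]
The left side is nonnegative. Letting $x\to\infty$ gives $\int y\,\hat\mu(dy)\le w(0)<\infty$. Hence $\mu\in\M$, and $u\in\Uc_c(\mu)$ with $c=w(0)-\int y\,\hat\mu(dy)$. \qed

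\begin{Lemma}\label{lem:seg}
Let $u\ge0$ be subharmonic on an open subset of the plane, and let $e$ be a unit vector. Then $z\mapsto\eps^{-1}\int_0^\eps u(z+te)\,dt$ is continuous where it is defined, and tends to $u(z)$ at every $z$ as $\eps\downarrow0$.
\end{Lemma}

\begin{proof}
Take $e=1$. By the Riesz decomposition, it suffices to treat $p(z)=\int\log|z-w|\,\nu(dw)$, where $\nu$ is finite with compact support. Since $u$ is finite, $\nu$ has no atoms. The function $L(z):=\int_0^1\log|z+t|\,dt$ is continuous, and $L(z)-\log^+|z|$ is bounded and tends to $0$ at infinity. The average of $p$ equals $\int[\log\eps+L((z-w)/\eps)]\,\nu(dw)$, which is continuous in $z$. By dominated convergence it differs by $o(1)$ from $\int\log(\eps\vee|z-w|)\,\nu(dw)$, and the latter decreases to $p(z)$.
\end{proof}

\subsection{Proof of the first duality}

(i) We first remove the randomization. Let $\Pb\in\Pcb_F$, and let $A_t$ be a right-continuous version of $\Pb[T\le t\mid B]$. The increments of $B$ after time $t$ are independent of $\Fcb_t$, so $A$ is adapted to the augmented Brownian filtration. For $s\in(0,1)$, the time $\tau_s:=\inf\{t:A_t\ge s\}$ therefore belongs to $\Tc_F$, and
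\[
\E^{\Pb}[\lambda(|B_T|)]=\int_0^1\E^{\P_0}[\lambda(|B_{\tau_s}|)]\,ds .
\]
Conversely, each $\tau\in\Tc_F$ induces an element of $\Pcb_F$. Hence
\begin{equation}\label{eq:weakstrong}
\sup_{\Pb\in\Pcb_F}\E^{\Pb}[\lambda(|B_T|)]=\sup_{\tau\in\Tc_F}\E^{\P_0}[\lambda(|B_\tau|)],\qquad\lambda\in C_b(\R_+).
\end{equation}
This proves that the inequalities are necessary.

\medskip
\noindent(ii) If $F$ is polar, then $H_F=\infty$ a.s.\ and $\Pcb_F(\mu)$ is never empty: draw an independent radius with law $\mu$, and stop when $|B|$ reaches it.

Let now $F$ be non-polar, so that $H_F<\infty$ a.s. The set $\Pcb_F$ is convex. It is tight, because its first marginal is fixed and $\Pb[T>t]\le\P_0[H_F>t]$. To see that it is closed, let $\Pb_j\in\Pcb_F$ converge weakly to $\Pb$. By (W), expectations converge for all bounded measurable functions which are continuous in $T$. Applied to $(T-H_F)^+\wedge1$, this gives $T\le H_F$ under $\Pb$.

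It also shows that under $\Pb$ the increments after time $t$ are independent of $(B_{t\wedge\cdot},T\wedge t)$, and so of $\Fcb_s$ for $s<t$. Letting $t\downarrow s$ gives $\Pb\in\Pcb$. Thus $\Pcb_F$ is compact.

\medskip
\noindent(iii) The map which sends $\Pb$ to the law of $|B_T|$ is affine and continuous. Its image is therefore a compact convex subset of the space of finite signed measures on $\R_+$, with the weak topology. If $\mu$ is not in the image, the Hahn--Banach theorem gives $\lambda\in C_b(\R_+)$ such that $\int\lambda\,d\mu$ exceeds the left side of \eqref{eq:weakstrong}. This proves sufficiency. \qed

\subsection{Proof of the second duality}

\subsubsection{The optimal stopping problem}

Let $\Wc$ be the set of subharmonic functions $w$ on $\Sigma$ such that $0\le w(x,\theta)\le m(x)$ and $w$ tends to $0$ at every point of the lower edge $\{\theta=0\}$. It contains $\theta m(x)/\pi$.

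\begin{Lemma}\label{lem:U}
{\rm(i)} $U$ is the largest element of $\Wc$. It is continuous on $\overline\Sigma$, is nondecreasing in $\theta$, equals $m$ on the upper edge, and is harmonic on $\Sigma\cap\{U<m\}$.

\noindent{\rm(ii)} Let $w$ be continuous on $\overline\Sigma$, with $0\le w\le m$, $w(\cdot,0)=0$ and $w(\cdot,\pi)=m$. If $w$ is harmonic on $\Sigma\cap\{w<m\}$, then $w\ge U$.
\end{Lemma}

\begin{proof}
The variable $\sup_{t\le\zeta}m(X_t)$ is integrable, which justifies optional stopping below.

For (ii), let $\sigma$ be the exit time of $Z$ from $\Sigma\cap\{w<m\}$. Then
\[
w(x,\theta)=\E[w(Z_\sigma)]=\E[m(X_\sigma)1_{\{\Theta_\sigma>0\}}]\ge U(x,\theta).
\]

For (i), let $W:=\sup\Wc$. Consider the half-disc of radius $1$ centered at $(x_0,0)$. By the maximum principle, every $w\in\Wc$ is bounded there by $m(x_0)+1$ times the harmonic measure of the semicircle. So the upper semicontinuous regularization of $W$ lies in $\Wc$ by (P1), and thus $W\in\Wc$.

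For $\delta\in\R$, the function $(W(x+\delta,\theta)-|\delta|)^+$ lies in $\Wc$. So $W$ is $1$-Lipschitz in $x$. For $\delta>0$, the function equal to $W(x,\theta-\delta)$ when $\theta>\delta$, and to $0$ otherwise, lies in $\Wc$. So $W$ is nondecreasing in $\theta$.

As the uniform limit of its averages on horizontal segments, $W$ is continuous on $\Sigma$ by Lemma \ref{lem:seg}. Since $\theta m/\pi\le W\le m$, it extends continuously to $\overline\Sigma$, with value $m$ on the upper edge. Each point of $\Sigma\cap\{W<m\}$ is the center of a disc on which $\max W<\min m$. The Poisson modification of $W$ on that disc lies in $\Wc$, so $W$ is harmonic there. Now (ii) gives $W\ge U$.

Conversely, $W(Z_{t\wedge\zeta})$ is a submartingale. So $W(x,\theta)\le\E[W(Z_\sigma)]\le\E[m(X_\sigma)1_{\{\Theta_\sigma>0\}}]$ for all $\sigma\le\zeta$. Hence $W=U$.
\end{proof}

\subsubsection{Construction of the optimal potential}

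(i) Let $\Lambda:=\hat\mu(dx)\,d\theta$, which is the Laplacian of $(x,\theta)\mapsto m(x)$. A continuous nonnegative function which is subharmonic where it is positive is subharmonic. This applies to $m-U$, and so $0\le\Delta U\le\Lambda$ on $\Sigma$.

Extend $U$ to $\R^2$ by
\[
U(x,-\theta)=-U(x,\theta),\qquad U(x,\theta+2\pi)=U(x,\theta)+2m(x).
\]
The extension is continuous and nondecreasing in $\theta$. We claim that, on $\R^2$,
\begin{equation}\label{eq:gamma}
\Delta U=\gamma\Lambda,\qquad\text{where }\ j\le\gamma(x,\theta)\le j+1\ \text{ for }\ j\pi<\theta<(j+1)\pi,\quad j\in\mathbb Z .
\end{equation}
Only the lines $\{\theta=j\pi\}$ need attention. Take a unit disc centered on such a line. There $U-jm$ is odd with respect to the line. Off the line, its Laplacian is an odd signed measure whose total variation is at most $\Lambda$.

The logarithmic potential of this measure is odd. It is also continuous, because for $\delta<1$, uniformly in $z$,
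\[
\int_{|w-z|<\delta}\big|\log|z-w|\big|\,\Lambda(dw)\le\int_{-\delta}^\delta\big|\log|t|\big|\,dt .
\]
Subtract this potential, divided by $2\pi$, from $U-jm$. The difference is continuous, odd, and harmonic off the line. By the reflection principle it is harmonic in the disc. This proves \eqref{eq:gamma}.

\medskip
\noindent(ii) For $0<\delta<\pi$, let $V_\delta(x,\theta):=U(x,\theta+\delta)-U(x,\theta)$. This function is continuous, nonnegative and $2\pi$-periodic in $\theta$. We show that it is subharmonic on $\R^2$. By \eqref{eq:gamma}, $\Delta V_\delta$ has a density with respect to $\Lambda$. This density is nonnegative wherever a multiple of $\pi$ separates $\theta$ from $\theta+\delta$.

Next let $0<\theta<\pi-\delta$. If $V_\delta(x,\theta)>0$, then $U(x,\theta)<m(x)$. So $U$ is harmonic near $(x,\theta)$, and $V_\delta$ is subharmonic near that point. Hence $V_\delta$ is subharmonic on $\R\times(0,\pi-\delta)$. The identity $V_\delta(x,\theta)=V_\delta(x,-\theta-\delta)$ and periodicity cover the remaining strips. Horizontal lines are $\Lambda$-null, so $\Delta V_\delta\ge0$ on $\R^2$.

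\medskip
\noindent(iii) Letting $\delta\downarrow0$ in $\pi V_\delta/\delta$, we see that the distribution $\pi\partial_\theta U$ is nonnegative and has nonnegative Laplacian. By (P1) it is a subharmonic function $u_\mu\ge0$, which is even and $2\pi$-periodic in $\theta$. For all $x$, $\theta$ and $\delta>0$,
\begin{equation}\label{eq:primitive}
\int_\theta^{\theta+\delta}u_\mu(x,t)\,dt=\pi\big(U(x,\theta+\delta)-U(x,\theta)\big).
\end{equation}
Indeed, the two sides agree as distributions in $(x,\theta)$, and both are continuous by Lemma \ref{lem:seg}. The same lemma now shows that $U$ is everywhere differentiable in $\theta$, with $u_\mu=\pi\partial_\theta U$. From \eqref{eq:primitive} we also get $Ju_\mu=U$ on $\overline\Sigma$. In particular $u_\mu\in\Uc_0(\mu)$.

\subsubsection{Proof of Theorem \ref{th:dual2}}

Let $u\in\Uc_c(\mu)$. Since $u\ge0$, we have $u^\star\le m+c$. Since $u$ is locally bounded, $u^\star$ tends to $0$ on the lower edge. By (S1), it follows that $(u^\star-c)^+\in\Wc$. Lemma \ref{lem:U}(i) gives $u^\star\le U+c$.

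For $c=0$ this yields $Ju\le u^\star\le U=Ju_\mu$, so that $P=U$. Taking $u=u_\mu$, we get $U=u_\mu^\star$, which is concave in $\theta$. Thus $u_\mu$ is nonincreasing on $[0,\pi]$, and (i) is proved.

To complete (ii), let $z=e^{x+it}$. In the definition of $u^\star(x,\pi-\eps)$, choose for $A$ the complement of the arc $(t-\eps,t+\eps)$. Then
\[
\frac1{2\pi}\int_{\pi-\eps}^{\pi+\eps}u_\mu(x,s)\,ds=m(x)-U(x,\pi-\eps)\le m(x)+c-u^\star(x,\pi-\eps)\le\frac1{2\pi}\int_{t-\eps}^{t+\eps}u(x,s)\,ds .
\]
Divide by $\eps$ and let $\eps\downarrow0$. Lemma \ref{lem:seg} gives $u_\mu(-|z|)\le u(z)$.

Near a point as in (iii), $\Delta U=0$ by \eqref{eq:gamma} and Lemma \ref{lem:U}(i). So $u_\mu$ is harmonic there.

Finally, let $u$ be as in (iv). Then $Ju$ is continuous by Lemma \ref{lem:seg} and the local boundedness of $u$. Lemma \ref{lem:U}(ii) gives $Ju\ge U$, and hence $Ju=Ju_\mu$. Both potentials are even, so they agree a.e., and therefore everywhere. \qed

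\appendix
\section{Appendix}

\subsection{Facts on potential theory and stable convergence}

For (P1)--(P3), see Ransford \cite[Chapters 2--5]{Ra}, Port \& Stone \cite{PS} and H\"ormander \cite[Section 4.1]{Ho}.

\begin{itemize}
\item[(P1)] A distribution with nonnegative Laplacian is given by a unique subharmonic function. At each point, this function is the limit of its averages on small discs. Locally it is the sum of a harmonic function and a logarithmic potential. The upper semicontinuous regularization of the supremum of a locally uniformly bounded family of subharmonic functions is subharmonic.

\item[(P2)] A closed set not containing $0$ is hit by $B$ with probability one if it is non-polar, and with probability zero otherwise. Polar sets have zero area, and zero length on every circle. The image of a polar $F_\sigma$ set under $z\mapsto|z|$ is polar. A connected open set which carries a nonconstant nonnegative superharmonic function has non-polar complement.

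\item[(P3)] The Green function of a domain $D$ with pole at $0$ is the unique harmonic function $g$ on $D\setminus\{0\}$ such that $g+\log|z|$ is bounded near $0$, $g$ is bounded outside each neighbourhood of $0$, and $g\to0$ at q.e.\ boundary point. It is positive. The boundary points at which it does not tend to $0$ are called irregular, and they form a polar $F_\sigma$ set. The expected occupation density of $B$ before $\tau_D$ is $g/\pi$.

\item[(W)] Suppose that probability measures on $\Omb$ with the same marginal on $\Omega$ converge weakly. Then the expectations of every bounded measurable function which is continuous in the second variable converge (\cite[Proposition 2.4]{JM}, as used in \cite[Section 4.1]{GTT}).
\end{itemize}

\subsection{Facts on symmetrization and conformal maps}

\begin{itemize}
\item[(S1)] If $u\ge0$ is subharmonic on $\C\setminus\{0\}$, then $u^\star$ is subharmonic on $\Sigma$ \cite[Theorem A]{Ba}. It is concave in $\theta$, being the integral of a decreasing rearrangement.

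\item[(S2)] Let $A\subset A'$ be subsets of the circle with $0<|A|<|A'|<2\pi$. Then $\int_A\int_{(A')^c}|e^{is}-e^{it}|^{-2}\,dt\,ds$ is at least its value for concentric arcs of the same lengths. Equality holds only if $A$ and $A'$ are concentric arcs up to null sets.

This follows from the rearrangement inequality on the circle and its equality case \cite{BT}, \cite[Chapter 7]{Ba2}. For a bounded nonincreasing function $N$ of the distance, $\int_A\int_{A'}N$ is maximized by concentric arcs, and only by these if $N$ is strictly decreasing. Pass to the complement of $A'$, and write the kernel $N_0=|e^{is}-e^{it}|^{-2}$ as $N_0/(1+N_0)$ plus an increasing limit of bounded nonincreasing kernels.

\item[(C1)] Let $f$ be univalent on $\D$ with $f(0)=0$. Then $f$ has radial limits a.e., and the law of $B_{\tau_{f(\D)}}$ is the image of $dt/2\pi$ under them. Moreover $f(z)=e^{i\alpha}z\exp S[\log|f|](z)$ for some $\alpha\in\R$. See \cite[Chapter 3]{Du} and \cite{GM}.

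\item[(C2)] A function which is holomorphic on $\D$, continuous on $\overline\D$ and injective on $\partial\D$ is univalent. This is a consequence of the argument principle.

\item[(C3)] For functions $v,w$ on the circle, let
\[
\Ec(v,w):=\frac1{2\pi}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{(v(s)-v(t))(w(s)-w(t))}{|e^{is}-e^{it}|^2}\,ds\,dt .
\]
If $v$ and $w$ are smooth and $\tilde v$ is the conjugate function of $v$, then $\Ec(v,w)=\int_{-\pi}^\pi w\,\tilde v'\,dt$. This is Douglas' formula, which is checked on Fourier modes.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{Ba} A. Baernstein II. Integral means, univalent functions and circular symmetrization. \emph{Acta Math.} 133, 1974.
\bibitem{Ba2} A. Baernstein II. \emph{Symmetrization in Analysis}. Cambridge University Press, 2019.
\bibitem{BT} A. Baernstein II and B. A. Taylor. Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. \emph{Duke Math. J.} 43, 1976.
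\bibitem{BW} A. Barton and L. A. Ward. A new class of harmonic measure distribution functions. \emph{J. Geom. Anal.} 24, 2014.
\bibitem{BC} J. R. Baxter and R. V. Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete} 40, 1977.
\bibitem{BCH} M. Beiglb\"ock, A. M. G. Cox and M. Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.} 208, 2017.
\bibitem{BS} D. Betsakos and A. Yu. Solynin. On the distribution of harmonic measure on simply connected planar domains. \emph{J. Aust. Math. Soc.} 75, 2003.
\bibitem{BH} D. A. Brannan and W. K. Hayman. Research problems in complex analysis. \emph{Bull. London Math. Soc.} 21, 1989.
\bibitem{Ca} L. Carleson. A representation formula for the Dirichlet integral. \emph{Math. Z.} 73, 1960.
\bibitem{COT} A. M. G. Cox, J. Ob{\l}\'oj and N. Touzi. The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields} 173, 2019.
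\bibitem{CW} A. M. G. Cox and J. Wang. Root's barrier: construction, optimality and applications to variance options. \emph{Ann. Appl. Probab.} 23, 2013.
\bibitem{Du} P. L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.
\bibitem{GM} J. B. Garnett and D. E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.
\bibitem{Gr} R. Gross. A conformal Skorokhod embedding. \emph{Electron. Commun. Probab.} 24, 2019.
\bibitem{GTT} G. Guo, X. Tan and N. Touzi. Optimal Skorokhod embedding under finitely many marginal constraints. \emph{SIAM J. Control Optim.} 54, 2016.
\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{JM} J. Jacod and J. M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es XV}, 1981.
\bibitem{Je} J. A. Jenkins. On circularly symmetric functions. \emph{Proc. Amer. Math. Soc.} 6, 1955.
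\bibitem{MM} G. Markowsky and C. McDonald. Preprint on harmonic measure distribution functions of stopping times, about 2025 (cited from memory; not used in the proofs).
\bibitem{PS} S. C. Port and C. J. Stone. \emph{Brownian Motion and Classical Potential Theory}. Academic Press, 1978.
\bibitem{Ra} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{SW1} M. A. Snipes and L. A. Ward. Realizing step functions as harmonic measure distributions of planar domains. \emph{Ann. Acad. Sci. Fenn. Math.} 30, 2005.
\bibitem{SW3} M. A. Snipes and L. A. Ward. Harmonic measure distributions of planar domains: a survey. \emph{J. Anal.} 24, 2016.
\bibitem{WW1} B. L. Walden and L. A. Ward. Distributions of harmonic measure for planar domains. In \emph{XVIth Rolf Nevanlinna Colloquium}, de Gruyter, 1996.
\bibitem{WW2} B. L. Walden and L. A. Ward. Asymptotic behaviour of distributions of harmonic measure for planar domains. \emph{Complex Variables Theory Appl.} 46, 2001.
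\end{thebibliography}

\end{document}
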